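\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\pagestyle{myheadings}
\markright{Finiteness in boundary conformal field theory}

\parindent 0mm
\parskip 6pt

\title{Finiteness in Boundary Conformal Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a diagonal minimal model the elementary conformal boundary conditions form a finite list: Cardy's analysis of the annulus, reviewed in \cite{Cardy}, matches them with the bulk primary fields. No such list is known for a general conformal field theory (CFT). The boundary conditions may be infinite in number, come in continuous families, and break every symmetry except the Virasoro algebra.

This article shows that a finiteness theorem nevertheless holds in every unitary CFT with a discrete spectrum, rational or not. Consider the unitary conformal boundary conditions with discrete spectra whose ground state degeneracy $g$ lies below some bound. Then {\em $g$ takes only finitely many values}, and {\em finitely many Ishibashi coefficients determine the whole boundary state}. The proof uses the annulus with boundary fields inserted to place these boundary conditions among the fixed points of a compact holomorphic map.

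\section{Review of boundary CFT}
\subsection{Boundary states and boundary entropy}

Let $\cal H$ be the bulk Hilbert space, $|0\rangle$ the vacuum, and $D=L_0+\overline L_0$. The hamiltonian on a circle of length $N$ is $H_N=(2\pi/N)(D-c/12)$. A conformal boundary condition $a$ has a boundary state $|a\rangle$, and a pair $a,b$ has a space ${\cal H}_{ab}$ of boundary fields. They are related by the Cardy condition
\begin{equation}\label{cardy}
{\rm Tr}_{{\cal H}_{ab}}\,e^{-(\pi N/w)(L_0-c/24)}=\langle b|e^{-wH_N}|a\rangle\,.
\end{equation}
The boundary entropy of Affleck and Ludwig \cite{AL} is $\ln g_a$, where $g_a=\langle0|a\rangle$. It decreases along boundary renormalization group (RG) flows and is unchanged by exactly marginal deformations \cite{FK}.

The possible values of $g$ are known where the boundary conditions have been classified, as for $c<1$ \cite{BPPZ} and for one free boson \cite{boson}. Otherwise the known results are inequalities. Friedan, Konechny and Schmidt-Colinet \cite{FKS} bounded $g$ from below when the bulk gap exceeds $(c-1)/12$. Collier, Maz\'a\v c and Wang \cite{CMW} found sharp bounds in special theories, and upper bounds for stable boundaries. Gannon and Rayhaun \cite{GR} argued that the identity Cardy state has the least $g$ in any diagonal rational theory. Kusuki \cite{Kusuki} has recently obtained a lower bound in every compact unitary CFT. Furuta, Harada, Kusuki and Tang \cite{FHKT} bounded $g_a/g_b$ in terms of a boundary gap and the weight of a field in ${\cal H}_{ab}$.

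These results leave open whether, in a general theory, the values of $g$ can accumulate. The question is a boundary counterpart of the compactness and tameness conjectures for the space of bulk theories \cite{KS,DGS}.

\subsection{The annulus with insertions}
\label{axioms}

We fix a bulk theory and an arbitrary set $\cal B$ of mutually consistent conformal boundary conditions, not necessarily elementary.

A {\em word} of length $\ell$ from $a$ to $b$ is the interval $[0,\ell]$ with boundary primary fields at finitely many distinct interior points. The subintervals carry matching boundary conditions from $\cal B$, the first being $a$ and the last $b$. Finite linear combinations of these are also called words. A word is {\em closed} if $a=b$. The word with no insertions is $p^a_\ell$, or simply $p_\ell$. We write $XY$ for the concatenation of two words, and $X^\dagger$ for the reversed word with conjugated fields. The dilatation $\rho_\sigma$ divides all lengths by $\sigma$ and multiplies each field of weight $h$ by $\sigma^{-h}$.

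We assume the following standard sewing and unitarity properties \cite{Cardy,Lewellen}, and no other physical input.

{\em Bulk.} The theory is unitary and bosonic, with a unique vacuum and finitely many states below each value of $D$. The operator product expansion converges: for distinct $z_1,z_2$ of modulus less than $r$, the state $r^{-D}\phi_1(z_1)\phi_2(z_2)|0\rangle$ is normalizable and depends continuously on the points.

{\em Strip.} Each ${\cal H}_{ab}$ is a unitary Virasoro module on which $L_0\geq0$ and $q^{L_0}$ is of trace class for $0<q<1$. Take a strip of width $w$, with $X$ (from $a$ to $a'$) on its lower edge and the mirror image of $Y$ (from $b$ to $b'$) on its upper edge. It defines a bounded operator $T_w(X,Y):{\cal H}_{a'b'}\to{\cal H}_{ab}$, linear in $X$ and antilinear in $Y$, with
\begin{gather}
T_w(XX',YY')=T_w(X,Y)\,T_w(X',Y')\,,\nonumber\\
T_w(X,Y)^\dagger=T_w(X^\dagger,Y^\dagger)\,,\qquad
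T_w(X,Y)=T_{w/\sigma}(\rho_\sigma X,\rho_\sigma Y)\,,\\
T_w(p_\ell,p_\ell)=e^{-(\pi\ell/w)(L_0-c/24)}\,.\nonumber
\end{gather}
Since every word begins with an empty interval, $T_w(X,Y)$ is of trace class.

{\em Annulus.} A closed word $X$ defines a state $|X\rangle$, in general not normalizable, which is linear in $X$ and unchanged by $\rho_\sigma$. The states $|XY\rangle$ and $|YX\rangle$ differ by a rotation, and $|p^a_N\rangle=|a\rangle$. For closed words of length $N$, (\ref{cardy}) extends to
\begin{equation}\label{dual}
{\rm Tr}\,T_w(X,Y)=\langle Y|e^{-wH_N}|X\rangle\,.
\end{equation}

{\em Disc.} A correlator of bulk fields in the unit disc with boundary $X$ is the pairing of $|X\rangle$ with the state these fields create. Such correlators are reflection positive across a diameter. With no bulk fields, and the boundary fields placed at $|x_i|<N/2$,
\begin{equation}\label{tau}
\tau(X)\equiv\langle0|X\rangle=\prod_i\zeta'(x_i)^{h_i}\Big\langle\prod_i\psi_i\big(\zeta(x_i)\big)\Big\rangle\,,\qquad
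\zeta(x)=\frac N\pi\tan\frac{\pi x}N\,.
\end{equation}
The half-plane correlators on the right are M\"obius covariant, smooth at separated points, and given by radial quantization in the spaces ${\cal H}_{ab}$. In particular $\langle\psi(x)\psi^\dagger(y)\rangle=|\psi|^2|x-y|^{-2h}$, where $|\psi|$ is the Hilbert space norm. The identity field $1_a$ has $|1_a|^2=g_a>0$.

\section{The annulus norm}
\subsection{Definition}

For a word $X$ of length $\ell$, (\ref{dual}) gives two expressions for the same quantity:
\begin{equation}\label{norm}
\|X\|_w^2\equiv\|T_w(X,X)\|_{\rm HS}=\big\|e^{-wH_{2\ell}/2}|XX^\dagger\rangle\big\|\,,
\end{equation}
where HS denotes the Hilbert--Schmidt norm. This use of two reflections is modelled on chessboard estimates \cite{FILS} and on the box norm of Gowers \cite{Gowers}.

Since $\|T_w(X,Y)\|_{\rm HS}^2=\langle YY^\dagger|e^{-wH_{2\ell}}|XX^\dagger\rangle$, the Schwarz inequality in $\cal H$ gives
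\begin{equation}\label{CS1}
\|T_w(X,Y)\|_{\rm HS}\leq\|X\|_w\|Y\|_w\,.
\end{equation}
Expanding $T_w(X+Y,X+Y)$ then shows that $\|\cdot\|_w$ obeys the triangle inequality. The product rule for $T_w$ gives $\|XY\|_w\leq\|X\|_w\|Y\|_w$. If $XY$ is closed and has length $N$, the Schwarz inequality for ${\rm Tr}\,T_w(X,X)T_w(Y,Y)$ gives
\begin{equation}\label{CS2}
\big\|e^{-wH_N/2}|XY\rangle\big\|\leq\|X\|_w\|Y\|_w\,,\qquad\mbox{hence}\quad|\tau(XY)|\leq\|X\|_w\|Y\|_w\,.
\end{equation}
Finally, $H_{2\ell}\geq-\pi c/12\ell$ implies
\begin{equation}\label{wide}
\|X\|_w\leq e^{\pi c(w-w')/48\ell}\,\|X\|_{w'}\qquad(w\geq w')\,.
\end{equation}

We write $\|X\|=\|X\|_1$. Then $\|\rho_\sigma X\|=\|X\|_\sigma$, so that
\begin{equation}\label{kappa}
\|\rho_\sigma X\|\leq\kappa\|X\|\qquad(1\leq\sigma\leq\ell)\,,\qquad\kappa\equiv e^{\pi c/48}\,.
\end{equation}
Let $E^a_\ell$ be the Banach space obtained from the words of length $\ell$ from $a$ to $a$ by dividing out those of zero norm and completing. Concatenation, the pairings (\ref{CS2}) and the dilatations (\ref{kappa}) extend to these spaces by continuity.

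\subsection{Compactness of rescaling}
\label{compact}

Consider the bounded map
\begin{equation}
\Gamma:E^a_\ell\to E^a_{(\ell+2)/3}\,,\qquad\Gamma X=\rho_3(p_1Xp_1)\,.
\end{equation}
Take a bounded sequence of words $X_i$, put $Y_i=p_1X_ip_1$ and $H=H_{2\ell+4}$, and define
\[
V_{ij}=e^{-3H/2}|Y_iY_j^\dagger\rangle\,,\qquad T_{ij}=T_3(Y_i,Y_j)\,.
\]
The $V_{ij}$ lie in a compact subset of $\cal H$, by (\ref{CS2}) and the compactness of $e^{-H}$. Each $T_{ij}$ is $T_3(X_i,X_j)$, which is bounded in HS norm by (\ref{CS1},\ref{wide}), multiplied on both sides by a fixed compact operator. So the $T_{ij}$ lie in a compact set of HS operators. By (\ref{dual}),
\begin{equation}\label{four}
\Phi_{ijkl}\equiv\langle V_{kl}|V_{ij}\rangle={\rm Tr}\,T_{ik}T_{jl}^\dagger\,.
\end{equation}

Divide both compact sets into finitely many cells of diameter at most $\epsilon$. Colour each pair $i<j$ by the cells containing $V_{ij}$, $V_{ji}$, $V_{ii}$ and $T_{ij}$. By Ramsey's theorem there is an infinite set of indices all of whose pairs have the same colour, and we restrict to this set.

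The first expression in (\ref{four}) changes by $O(\epsilon)$ if $k,l$ are replaced by any indices in the same relative order. We may therefore take both to exceed $i$ and $j$. The second expression then shows that $\Phi_{ijkl}$ is within $O(\epsilon)$ of a number independent of all four indices. But $\|\Gamma X_i-\Gamma X_j\|^4=\|Y_i-Y_j\|_3^4$ is a sum of sixteen values of $\Phi$, eight with each sign, and so it is $O(\epsilon)$. The image of the unit ball thus contains no infinite uniformly separated set, and {\em $\Gamma$ is a compact operator}.

\subsection{Finite-size corrections}

For $Y\in E^b_\ell$ and $N>\ell$, let $f_N(Y)=\tau(Yp^b_{N-\ell})$ be its expectation value on a boundary of length $N$. If $Y$ is a word, (\ref{tau}) shows that $f_N(Y)$ is a constant plus $O(N^{-2})$, since $\zeta(x)=x+O(N^{-2})$. There is no term in $1/N$. We need a version of this which is uniform in $Y$.

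First take $\ell=1$, and define the possibly infinite seminorm
\[
\nu(Y)=\sup_{N\geq2}N^{3/2}\,|f_N(Y)-f_{3N}(Y)|\,.
\]
Scale invariance gives $f_{3N}(Y)=f_N(\Gamma Y)$, and by (\ref{CS2}) the functionals $f_N-f_{3N}$ are uniformly bounded for $2\leq N\leq6$. Since $\Gamma$ is compact on $E_1^b$, it has a closed invariant subspace of finite codimension on which its spectral radius is less than $3^{-3/2}$. On that subspace $\nu$ is bounded by a multiple of the norm. The words are dense, so the subspace has a complement spanned by finitely many words, and on these $\nu$ is finite. Hence $\nu$ is bounded by a multiple of the norm on all of $E^b_1$.

For any $\ell\geq1$ we have $f_N(Y)=f_{N/\ell}(\rho_\ell Y)$. Using (\ref{kappa}),
\begin{equation}\label{fss}
|f_N(Y)-f_{3N}(Y)|\leq C_b\,(\ell/N)^{3/2}\,\|Y\|\qquad(Y\in E^b_\ell,\ N\geq2\ell)\,,
\end{equation}
where $C_b$ depends only on $b$.

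\subsection{Control by the disc}

Next we compare the annulus norm with the disc amplitude. Given $\ell$, $w$ and $\epsilon>0$, there is a constant $C$, {\em independent of the boundary conditions}, such that all words of length $\ell$ satisfy
\begin{equation}\label{interp}
\|X\|_w^2\leq\epsilon\|X\|_{w/2}^2+C\,\tau(XX^\dagger)\,.
\end{equation}
The key step is a Schwarz inequality across a diameter, which Kusuki \cite{Kusuki} used for boundaries without insertions.

If (\ref{interp}) fails, there are words with $\|X_k\|_w=1$, $\|X_k\|_{w/2}^2\leq1/\epsilon$ and $\tau(X_kX_k^\dagger)\to0$. Put $V_k=|X_kX_k^\dagger\rangle$ and $r=e^{-\pi w/4\ell}$. By (\ref{norm}) the vectors $r^DV_k$ are bounded, so a subsequence has a weak limit $r^DV$. As $r^D$ is compact, $r^{2D}V_k$ converges in norm. These vectors have a fixed non-zero norm, so $V\neq0$.

Place $X_k$ on the upper half of the unit circle and $X_k^\dagger$ on the lower half. For any bulk scaling field $\phi$, with reflected field $\phi^\dagger$, and for ${\rm Im}\,z>0$, $|z|<r$, reflection positivity gives
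\[
|\langle\phi(z)\rangle_{V_k}|^2\leq\tau(X_kX_k^\dagger)\,\langle\phi(z)\phi^\dagger(\bar z)\rangle_{V_k}\,.
\]
The last factor is at most $\|r^DV_k\|\,\|r^{-D}\phi(z)\phi^\dagger(\bar z)|0\rangle\|$, which is bounded. Hence $\langle\phi(z)\rangle_V=0$. Letting $z\to0$, every component of $V$ vanishes. This contradiction proves (\ref{interp}).

For $X=p^a_\ell$, the condition $L_0\geq0$ gives $\|X\|_{w/2}^4\leq e^{\pi c\ell/12w}\|X\|_w^4$. For small $\epsilon$ the first term in (\ref{interp}) can then be absorbed on the left, leaving
\begin{equation}\label{pbound}
\|p^a_\ell\|_w^2\leq C(\ell,w)\,g_a\,.
\end{equation}
An explicit bound of this kind follows from \cite{Kusuki}.

From now on fix $G$, and let ${\cal B}_G=\{a\in{\cal B}:g_a\leq G\}$. By (\ref{norm},\ref{pbound}), the vectors $r^D|a\rangle$ with $a\in{\cal B}_G$ form a bounded set for every $r<1$, and hence a precompact set for every $r<1$. In particular ${\cal B}_G$ is totally bounded in the distance
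\[
d(a,b)=\big\|2^{-D}(|a\rangle-|b\rangle)\big\|\,.
\]
By (\ref{cardy}), ${\rm Tr}_{{\cal H}_{ab}}q^{L_0}$ is bounded on ${\cal B}_G\times{\cal B}_G$ for each $q$. So there is an integer $m$ which bounds the number of states of weight less than 1 in all these spaces. Such states are necessarily primary.

Let $\psi$ be one of them, of weight $h$, and put $X=p_\mu\psi p_\mu$. Then
\[
\|X\|_{w/2}=2^h\|p_\mu Xp_\mu\|_w\leq2\,\|p^a_\mu\|_w\|p^b_\mu\|_w\,\|X\|_w\,,
\]
so the first term in (\ref{interp}) can again be absorbed. This gives
\begin{equation}\label{psibound}
\|p_\mu\psi p_\mu\|_w\leq C(\mu,w,G)\,|\psi|\,.
\end{equation}
With a larger constant, the same holds for any combination of the states of weight less than 1.

\section{Nearby boundary conditions}
\label{near}

Take a sequence of pairs $a,b\in{\cal B}_G$ with $d(a,b)\to0$. We suppress the index of the sequence and pass freely to subsequences. No limiting boundary condition is assumed to exist.

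\subsection{Light fields}
\label{light}

We may suppose that $r^D|a\rangle$ and $r^D|b\rangle$ have a common limit for each $r<1$. By (\ref{cardy}), the four traces of $q^{L_0}$ over ${\cal H}_{aa}$, ${\cal H}_{ab}$, ${\cal H}_{ba}$ and ${\cal H}_{bb}$ then have a common limit.

We may also suppose that, in each space, the $j$th weight $h_j$ converges in $[0,\infty]$ for every $j$. Since $jq^{h_j/2}$ is uniformly bounded, the limit of the trace can be taken term by term. A Dirichlet series determines its exponents, so {\em the four limiting spectra coincide}, with multiplicities.

Let $n_0$ be the common multiplicity of zero. It is at least one, because of the identity. In each of the four spaces exactly $n_0$ weights tend to zero, and the rest stay above some $h_*>0$. We call the span of the first $n_0$ states {\em light}.

There is an immediate consequence. Suppose that $a$ and $b$ are elementary and inequivalent, meaning that ${\cal H}_{aa}$ and ${\cal H}_{bb}$ each have one state of weight zero and ${\cal H}_{ab}$ has none. Acting with $L_{-1}$ on the light states of ${\cal H}_{ab}$ gives $n_0$ independent states whose weights tend to 1. So ${\cal H}_{aa}$ also has at least $n_0$ such states. Only $n_0-1$ of these are descendants, since $L_{-1}1_a=0$. Thus {\em $a$ carries a primary field whose weight tends to 1}. This is a counterpart, for sequences, of the construction in \cite{KKMO} of a marginal operator from a continuous family of bulk theories.

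\subsection{The algebra of light fields}

Choose orthonormal eigenbases, so as to identify the light spaces with fixed spaces ${\cal A}_{xy}={\bf C}^{n_0}$, where $x,y\in\{a,b\}$ are treated as distinct labels. We may suppose that the matrices of conjugation and the coordinates of $1_a$ and $1_b$ converge.

Let $\psi$ be light and of bounded norm. Let $X$ be the difference of two words containing only $\psi$, at two fixed positions. The form of the two-point function shows that $\tau(XX^\dagger)\to0$, while $\|X\|_{1/2}$ is bounded by (\ref{pbound},\ref{psibound}). Since $\epsilon$ in (\ref{interp}) is arbitrary, $\|X\|\to0$.

It follows from (\ref{CS2}) that disc correlators of light fields are bounded, and that in the limit they do not change when a field is moved between its neighbours. They also become independent of the circumference, because the weights tend to zero. Along a subsequence the correlators of $n\leq4$ fields therefore converge to cyclically symmetric multilinear forms $\theta_n$ on ${\cal A}=\bigoplus{\cal A}_{xy}$. We set these to zero when the labels do not match. The inner product on $\cal A$ is $\theta_2(\chi^\dagger,\psi)$.

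Now consider $\big|r^{L_0}\psi(1)|\chi\rangle\big|^2$ for light $\psi$ and $\chi$. Up to conformal factors which tend to 1, this is a four-point function, so its values at $r=\frac12$ and $r=\frac14$ have the same limit. Every intermediate state makes a non-negative contribution to their difference. A state which is not light contributes at least $1-4^{-h_*}$ times its contribution at $r=\frac12$. The total contribution of such states must therefore vanish in the limit. By the Schwarz inequality the same is true for four different light fields, so
\begin{equation}\label{fact}
\theta_4(\psi_1,\psi_2,\psi_3,\psi_4)=\sum_\omega\theta_3(\psi_1,\psi_2,\omega)\,\theta_3(\omega^\dagger,\psi_3,\psi_4)\,,
\end{equation}
where $\omega$ runs over an orthonormal basis of $\cal A$.

Define a product on $\cal A$ by $\theta_2(\psi_1\psi_2,\omega)=\theta_3(\psi_1,\psi_2,\omega)$. By (\ref{fact}) and cyclic symmetry, both $\theta_2((\psi_1\psi_2)\psi_3,\psi_4)$ and $\theta_2(\psi_1(\psi_2\psi_3),\psi_4)$ equal $\theta_4(\psi_1,\psi_2,\psi_3,\psi_4)$, so the product is associative. Its unit is $1_a+1_b$, and by reflection symmetry the adjoint of left multiplication by $\psi$ is left multiplication by $\psi^\dagger$. Thus $\cal A$ is a finite-dimensional $C^*$-algebra, that is, a sum of matrix algebras. Each $\theta_n$ is a fixed trace evaluated on the product of its arguments.

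Let the projections $1_a$ and $1_b$ have ranks $r_i$ and $r_i'$ in the $i$th matrix algebra. Counting the dimensions of ${\cal A}_{aa}$, ${\cal A}_{ab}$ and ${\cal A}_{bb}$,
\[
\sum_ir_i^2=\sum_ir_ir_i'=\sum_i{r_i'}^2=n_0\,.
\]
Hence $r_i=r_i'$, and there is an element $U\in{\cal A}_{ab}$ with
\begin{equation}\label{unitary}
UU^\dagger=1_a\,,\qquad U^\dagger U=1_b\,,\qquad|U|^2=\lim g_a\leq G\,.
\end{equation}

\subsection{Alternating boundaries}

Let $\psi\in{\cal H}_{ab}$ be a combination of states of weight less than 1, with $|\psi|^2\leq2G$. It need not have a definite weight, so we also keep its dilatations $\psi_i=3^{iL_0}\psi$ for $0\leq i\leq m$.

Introduce a finite alphabet. The letter $o$ stands for $a$. The letters $\beta=(i,j)$, with $0\leq i,j\leq m$, all stand for $b$, and record which field to use if the left or right neighbour is $a$. We write $*=(0,0)$. To each pair of letters assign a word of unit length:
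\begin{equation}
\begin{aligned}
J(o,o)&=p^a_1\,,&\qquad J\big(o,(i,j)\big)&=p^a_{1/2}\,\psi_i\,p^b_{1/2}\,,\\
J(\beta,\beta')&=p^b_1\,,&\qquad J\big((i,j),o\big)&=p^b_{1/2}\,\psi_j^\dagger\,p^a_{1/2}\,.
\end{aligned}
\end{equation}
By (\ref{pbound},\ref{psibound}), their norms are at most some $C_0\geq1$ which depends only on $G$ and the bulk theory. Put
\[
[s_0,\ldots,s_n]=J(s_0,s_1)\cdots J(s_{n-1},s_n)\,,
\]
and extend this linearly in each interior entry. We shall use the basis
\[
e_o=o\,,\qquad e_\beta=\beta-o\,.
\]

Return to the sequence of pairs, and choose $\psi$ to be the light field with coordinates $U$. The coordinates of each $\psi_i$ then tend to $U$. For any letters $s,s'$, the word $X=[s,e_\beta,s']$ is a difference of two words with at most two fields each. The corresponding element of $\cal A$ is one of
\[
UU^\dagger-1_a\,,\qquad U-U\,,\qquad U^\dagger-U^\dagger\,,\qquad1_b-U^\dagger U\,,
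\]
and vanishes by (\ref{unitary}). So $\tau(XX^\dagger)\to0$, and as before (\ref{interp}) gives $\|X\|\to0$.

Every sequence with $d(a,b)\to0$ has a subsequence with this property. It follows that {\em for each $\epsilon>0$ there is an $\eta>0$ such that, whenever $a,b\in{\cal B}_G$ and $d(a,b)<\eta$, the field $\psi$ can be chosen to satisfy}
\begin{equation}\label{small}
\big\|[s,e_\beta,s']\big\|\leq\epsilon\qquad\mbox{for all }s,s',\beta\,.
\end{equation}

\section{The fixed point equation}

We now fix $a$, and describe each nearby $b$ as a dilute gas of insertions on the boundary $a$. Representing one boundary condition in the state space of another, by means of pairs of boundary condition changing operators, is an idea from open string field theory \cite{SFT}. The expansion below is a polymer expansion, and its treatment is similar in spirit to rigorous tensor network renormalization \cite{KR}.

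\subsection{Activities}

Let ${\cal F}_N$ be the Hilbert space of bulk states with norm $\|e^{-\pi D/N}\cdot\|$. By (\ref{CS2}), a closed word $XY$ of length $N$ gives a vector in ${\cal F}_N$ of norm at most $\|X\|\,\|Y\|$. The inclusion ${\cal F}_{3N}\to{\cal F}_N$ is compact and has norm 1.

For $N\geq3$ letters, let $\{s_1,\ldots,s_N\}\in{\cal F}_N$ be the spin zero part of the state of the closed word $[s_1,\ldots,s_N,s_1]$. This is cyclically symmetric, and we extend it linearly in every entry.

For a string of letters $t=(t_1,\ldots,t_n)$, write $e_t$ for the list $e_{t_1},\ldots,e_{t_n}$. The {\em activities} are
\begin{equation}
\begin{aligned}
K_t&=[o,e_t,o]\in E^a_{n+1}&\qquad&(n\geq1,\ t\mbox{ contains no }o)\,,\\
W_t&=\{e_t\}\in{\cal F}_n&&(n\geq3,\ t\mbox{ contains at most one }o)\,.
\end{aligned}
\end{equation}
Their lengths are $\ell=n+1$ and $\ell=n$ respectively. There are finitely many of each length.

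In either case we can number the entries from $0$ so that those in positions $1,\ldots,\ell-1$ are of type $e_\beta$. Expand the entries in even positions into letters. This gives at most $2^\ell$ terms. Each is a product of $\lfloor\ell/2\rfloor\geq\ell/3$ factors of the form (\ref{small}), with one extra factor $J$ if $\ell$ is odd. For $W_t$ there are at least two factors, so (\ref{CS2}) applies. For $\epsilon<1$, an activity of length $\ell$ therefore has norm at most
\begin{equation}\label{decay}
C_0\,(2\epsilon^{1/3})^\ell\,.
\end{equation}

Denote the collection of all activities by $y$. For an arbitrary string $u$, the word $[o,e_u,o]$ factorizes at every $o$. It is an ordered product $P_u(y)$, with one factor $K$ for each maximal run of letters other than $o$, and one factor $p^a_1$ for each pair of adjacent $o$'s. Likewise, if $u$ contains at least two $o$'s, then $\{e_u\}$ is the spin zero part of the state of such a product, with at least two factors. We call this $Q_u(y)$, and put $Q_u(y)=W_u$ if $u$ has fewer than two $o$'s.

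The $P_u$ and $Q_u$ are continuous polynomials, defined for arbitrary values of the activities. They depend on $a$ but not on $b$. Since $e_o+e_*=*$, the polynomials
\begin{equation}\label{BN}
B_N(y)=\sum_{u\in\{o,*\}^N}Q_u(y)\,,\qquad F_N(y)=\langle0|B_N(y)\rangle
\end{equation}
take the values $|b\rangle$ and $g_b$ on the activities of $b$, for every $N\geq3$.

\subsection{Blocking}

Let $h_1,\ldots,h_m$ be the weights occurring in $\psi$, padded with zeros if necessary. The monic polynomial $(z-1)\prod_j(z-3^{h_j})$ annihilates $\psi$ when $z=3^{L_0}$, and it vanishes at $z=1$. Its companion matrix $M$ is real and satisfies
\begin{equation}\label{M}
3^{L_0}\psi_i=\sum_kM_{ik}\psi_k\,,\qquad\sum_kM_{ik}=1\,,\qquad\sum_k|M_{ik}|\leq2\cdot4^m\,.
\end{equation}
Replace each letter by a block of three, according to the linear map
\[
\Lambda o=o\otimes o\otimes o\,,\qquad\Lambda(i,j)=\sum_{k,l}M_{ik}M_{jl}\;(k,0)\otimes*\otimes(0,l)\,.
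\]
Where a $b$ block meets an $a$ block, the first relation in (\ref{M}) supplies the factor $3^{L_0}$ which $\rho_3$ removes. Where two $b$ blocks meet, $J$ ignores the indices, and the second relation gives 1. Hence
\begin{equation}\label{block}
[o,s_1,\ldots,s_n,o]=\Gamma\,[o,\Lambda s_1,\ldots,\Lambda s_n,o]\,,\qquad
\{s_1,\ldots,s_N\}=\{\Lambda s_1,\ldots,\Lambda s_N\}\,.
\end{equation}

Write $\Lambda e_s=\sum_v\lambda_s^v\,e_v$, where $v$ runs over triples of letters. Then $\Lambda e_o=e_{ooo}$. The coefficient $\lambda_\beta^{ooo}$ is the sum of the coefficients of $\Lambda\beta-\Lambda o$ in the basis of letters, so
\begin{equation}\label{noooo}
\lambda_\beta^{ooo}=0\,.
\end{equation}
The remaining $\lambda^v_\beta$ form a vector $\lambda$ in a finite-dimensional complex space, with norm $|\lambda|=\max_\beta\sum_v|\lambda^v_\beta|$. By (\ref{M}) we can enlarge $C_0$, in a way depending only on $m$, so that $|\lambda|\leq C_0$.

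In terms of the activities, (\ref{block}) reads
\begin{equation}\label{RG}
K_t=\Gamma\sum_u\lambda_t^u\,P_u(y)\,,\qquad W_t=\sum_u\lambda_t^u\,Q_u(y)\,.
\end{equation}
Here $u$ is three times as long as $t$, and $\lambda_t^u$ is the product of the coefficients for the separate blocks. We abbreviate this system as
\[
y=R(\lambda,y)\,.
\]
The map $R$ makes no reference to $b$.

Set $\delta=(4C_0^4)^{-2}$. Let $\cal Y$ be the Banach space of all collections $y$ for which
\[
\|y\|=\sup\,\delta^{-\ell}\,\|\mbox{component of length }\ell\|
\]
is finite, and let $\Omega$ be the domain $|\lambda|<2C_0$, $\|y\|<1$. Choose $\epsilon$ so small that (\ref{decay}) is at most $\frac12\delta^\ell$ for all $\ell\geq2$, and take the corresponding $\eta$, which is independent of $a$. Then each $b\in{\cal B}_G$ with $d(a,b)<\eta$ gives a solution $x_b=(\lambda,y)$ of (\ref{RG}) with $|\lambda|\leq C_0$ and $\|y\|\leq\frac12$.

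To estimate $R$ on $\Omega$, consider a component of length $\ell$. By (\ref{noooo}), each string $u$ which contributes has at least $\ell-1$ blocks different from $ooo$. A run of $k$ letters meets at most $1+\lceil(k-1)/3\rceil\leq\frac23(k+1)$ blocks, and its activity has norm at most $\delta^{k+1}$. The activities in each term therefore supply a factor of at most $\delta^{3(\ell-1)/2}$. This is also true when $Q_u=W_u$, whose norm is at most $\delta^{3\ell}$. There are at most $3\ell$ factors $p_1^a$, including those in $\Gamma$, and $\sum_u|\lambda^u_t|\leq(2C_0)^\ell$. So the component has norm at most
\begin{equation}\label{gain}
\kappa\,(2C_0^4)^\ell\,\delta^{3(\ell-1)/2}=\kappa\,\delta^{-3/2}\,2^{-\ell}\,\delta^\ell\,.
\end{equation}

Because of the factor $2^{-\ell}$, $R$ is the uniform limit on $\Omega$ of its truncations to finitely many components. Each component is a bounded polynomial followed by a compact linear map, either $\Gamma$ or the inclusion ${\cal F}_{3\ell}\to{\cal F}_\ell$. Thus {\em $R:\Omega\to\cal Y$ is holomorphic, and its image is precompact}.

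\subsection{Stationarity of the boundary entropy}

Now differentiate $F_N$ at one of the points $x_b$, in an arbitrary direction $v$ of unit norm. Let $v_n\in E^a_{n+1}$ be the variation of $K_{*\cdots*}$, with $n$ stars, so that $\|v_n\|\leq\delta^{n+1}$.

The $N+1$ terms of (\ref{BN}) with fewer than two $o$'s contribute $O(N\delta^N)$. In the other terms, the derivative selects a run of $n\leq N-2$ stars, in one of $N$ positions, flanked by two distinct $o$'s. Each remaining entry is summed over $e_o$ and $e_*$, which gives $*$. Hence
\begin{equation}\label{dF}
dF_N(v)=N\sum_{n=1}^{N-2}\tau\big(v_nS_{N-n-2}\big)+O(N\delta^N)\,,
\end{equation}
where $S_k=[o,*,\ldots,*,o]$ has $k$ stars.

For $n+3\leq N/2$, the summand is $f_N(Y_n)$, an expectation value on the boundary $b$, where
\[
Y_n=J(*,o)\,v_n\,J(o,*)\in E^b_{n+3}\,,\qquad\|Y_n\|\leq C_0^2\,\delta^{n+1}\,.
\]
For larger $n$, the summands in both $dF_N$ and $dF_{3N}$ are at most $\delta^{N/2-2}C_0^{3N}\leq\delta^{-2}4^{-N}$. Therefore
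\[
3\,dF_N(v)-dF_{3N}(v)=3N\sum_{n+3\leq N/2}\big(f_N(Y_n)-f_{3N}(Y_n)\big)+o(1)\,.
\]
By (\ref{fss}), the first term on the right is at most a constant times $N^{-1/2}\sum_n(n+3)^{3/2}\delta^n$. So at each point $x_b$,
\begin{equation}\label{stat}
\lim_{N\to\infty}\big(3\,dF_N(v)-dF_{3N}(v)\big)=0\,.
\end{equation}
In particular, {\em if all the $F_N$ coincide on a submanifold through $x_b$, their common restriction is stationary at $x_b$}. The other points of the submanifold need not come from boundary conditions.

\subsection{Finiteness}

The remaining step is a reduction to finite dimensions, of the kind introduced by Kuranishi and Douady in complex geometry \cite{Douady}.

Take any sequence $b_k$ in ${\cal B}_G$. By total boundedness we may assume that all its members lie within $\eta$ of one of them, which we take as $a$. Since the image of $R$ is precompact, a subsequence of the points $x_k=x_{b_k}$ converges to a solution $x_\infty\in\Omega$ of (\ref{RG}).

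By Cauchy's formula, the derivative of $R$ at $x_\infty$ maps a small ball into the closed absolutely convex hull of the image of $R$, so it is compact. The derivative of $y-R(\lambda,y)$ is therefore a Fredholm operator. Let $\Pi$ be a bounded projection onto its range. By the implicit function theorem, the equation $\Pi\big(y-R(\lambda,y)\big)=0$ defines near $x_\infty$ a {\em finite-dimensional} complex manifold $\cal M$. It contains $x_k$ for large $k$, and the $B_N$ and $F_N$ are holomorphic on it.

We use three standard facts about analytic subsets of a finite-dimensional complex manifold \cite{GrRe}.
\begin{enumerate}
\item[(a)] A decreasing sequence of analytic subsets is eventually constant on any relatively compact open set. A decreasing sequence of analytic germs is also eventually constant.
\item[(b)] An irreducible germ has arbitrarily small representatives whose regular points form a connected dense manifold.
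\item[(c)] The singular points of an analytic set form an analytic set, and its ideal sheaf is locally generated by finitely many functions.
\end{enumerate}

Suppose first that the $g_{b_k}$ are all different. The subset of $\cal M$ on which all the $F_N$ agree is analytic by (a), and it contains the $x_k$. Among its analytic subgerms at $x_\infty$ which contain infinitely many $x_k$, choose a minimal one, $Z$. This is possible by (a), and minimality makes $Z$ irreducible.

Let $Z'$ consist of the singular points of $Z$, together with the regular points at which $F_3|_Z$ is stationary. If $\varphi_1,\ldots,\varphi_j$ generate the ideal sheaf of $Z$, stationarity at a regular point says that the rank of $(d\varphi_1,\ldots,d\varphi_j,dF_3)$ is at most the codimension of $Z$. So $Z'$ is analytic by (c). By (\ref{stat}) it contains every $x_k$ which lies in $Z$, and so $Z'=Z$ as germs. Then (b) shows that $F_3$ is constant on $Z$ near $x_\infty$. But $F_3(x_k)=g_{b_k}$, which is a contradiction.

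Suppose next that for every $k$ there are $b_k,b_k'\in{\cal B}_G$ whose boundary states differ, but have the same components with $D\leq k$. Passing to subsequences, the construction above gives manifolds $\cal M$ and ${\cal M}'$ and convergent points $x_k$ and $x'_k$. Let $Z_j\subset{\cal M}\times{\cal M}'$ be the analytic set on which $B_3(x)$ and $B_3'(x')$ have the same components with $D\leq j$. By (a), the $Z_j$ with $j$ large all coincide on one neighbourhood of $(x_\infty,x_\infty')$. For large $k$, the point $(x_k,x'_k)\in Z_k$ therefore lies in every $Z_j$. This says that $|b_k\rangle=|b_k'\rangle$, which is again a contradiction.

Finally, any infinite set of inequivalent elementary boundary conditions in ${\cal B}_G$ contains pairs with $d(a,b)\to0$, and Sec.~\ref{light} applies to them. Collecting these conclusions gives the result.

{\bf Theorem.} {\em Let a bulk CFT and a set $\cal B$ of conformal boundary conditions have the properties listed in Sec.~\ref{axioms}. Then for every $G<\infty$:
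\begin{enumerate}
\item[(i)] the set $\{g_a:a\in{\cal B},\ g_a\leq G\}$ is finite;
\item[(ii)] there is a $\Delta_G<\infty$ such that two boundary states with $g\leq G$ are equal whenever their Ishibashi coefficients agree for the finitely many bulk primaries of dimension at most $\Delta_G$;
\item[(iii)] for each $\gamma>0$, only finitely many inequivalent elementary boundary conditions with $g\leq G$ have no boundary primary with $|h-1|<\gamma$.
\end{enumerate}}

\subsubsection{Example}

Free bosons show why the statement takes this form. Take two bosons at the self-dual radius, so that the target is a square torus. For coprime integers $(n_1,n_2)$ there is an elementary boundary condition which confines the field to a straight closed curve with these winding numbers. Its $g$ is proportional to the length of the curve:
\[
g^2=\tfrac12\,(n_1^2+n_2^2)\,.
\]
Infinitely many values occur, so the bound $G$ is needed. The curve can be translated continuously, so in (i) the number of values of $g$ cannot be replaced by the number of boundary conditions. The translation is generated by a boundary field of weight 1, in agreement with (iii). The theorem applies equally to the boundary conditions of this model which preserve no currents.

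For a single boson at $\varrho$ times the self-dual radius, the Dirichlet condition has $g^2=1/(\sqrt2\,\varrho)$. So it is the bulk theory, and not merely $c$, which must be held fixed. The additional Friedan--Janik states at irrational $\varrho$ have continuous boundary spectra \cite{boson,CRS}, and lie outside our assumptions.

\section{Other topics}
\subsection{Boundary RG flows}

By (i), the infimum of $g$ over a non-empty $\cal B$ is attained, and is separated by a gap from any other value. Since $g$ strictly decreases along a non-trivial flow \cite{FK}, the number of steps in a cascade of flows between members of $\cal B$ is bounded in terms of the initial $g$ and the bulk theory. There is also a positive lower bound on the entropy lost in any such flow starting at $g\leq G$. Arbitrarily short flows between fixed points can occur only if the bulk theory is varied or $g$ grows without limit.

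\subsection{Defects}

Folding turns a conformal interface between two compact unitary CFTs into a boundary condition for their product. The theorem therefore applies to interfaces, defects and junctions with discrete spectra. For a topological defect line, $g$ is the quantum dimension. Thus the quantum dimensions of such lines in a given theory have no finite accumulation point, whether or not the lines commute with an extended chiral algebra or belong to a finite fusion category.

\subsection{Open questions}

The argument is not effective: it gives no estimate of $\Delta_G$ or of the number of values of $g$ below $G$. Nor does it say which solutions of (\ref{RG}) come from boundary conditions. It is natural to expect that the boundary conditions with $g\leq G$ form finitely many connected families, but a proof along these lines would need such a reconstruction theorem, which has not been given here.

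\end{document}
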